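# A short proof of Tahara's theorem on the augmented phase space of the $A_4^{(1)}$ system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tahara glued 31 affine charts into a space that parametrizes all meromorphic solutions of the Noumi–Yamada system of type $A_4^{(1)}$, and on whose fibres the affine Weyl group acts by biholomorphisms. We give a short proof of this theorem, for the same charts and all values of the parameters. We compute no Laurent coefficient beyond the residue, and we never write out the system in a new chart.

## 1. The theorem

The system is

$$
f_j'=f_jG_j+\alpha_j,\qquad G_j=f_{j+1}-f_{j+2}+f_{j+3}-f_{j+4}\qquad(j\in\mathbb Z/5).\tag{1}
$$

We allow every $\alpha\in\mathbb C^5$; Tahara [T] works over the hyperplane $\sum\alpha_j=1$. The system is autonomous, so we study solutions at $t=0$. Let $S(\alpha)\subset\mathbb C((t))^5$ be the set of formal Laurent solutions.

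Regard (1) as a derivation $D$ of $\mathbb C(\alpha,f)$ with $D\alpha_j=0$. By Noumi and Yamada [NY], $D$ commutes with the automorphisms

$$
s_i:\quad f_{i\pm1}\mapsto f_{i\pm1}\pm\frac{\alpha_i}{f_i},\qquad \alpha_i\mapsto-\alpha_i,\qquad \alpha_{i\pm1}\mapsto\alpha_{i\pm1}+\alpha_i
$$

(the other variables are fixed), and with the rotation $\pi:j\mapsto j+1$ of the indices. These generate the extended affine Weyl group of *Bäcklund transformations*. The reflection $f_j\mapsto f_{-j}$, $\alpha_j\mapsto-\alpha_{-j}$ changes $D$ to $-D$.

Put $\tau=f_0+\dots+f_4$, $g=f_0+f_2$, and

$$
\begin{aligned}
a&=1/f_0,& A&=f_0(\alpha_1-f_0f_1),\\
b&=1/g,& B&=g(\alpha_3-gf_3),\\
r&=1/B,& R&=B\bigl(\alpha_2-B(a-b)\bigr).
\end{aligned}
$$

We use three birational coordinate systems $x$. To each we attach a vector $c$ and a coordinate subspace $Z$.

| chart | coordinates $x$ | $c$ | $Z$ |
|---|---|---|---|
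| $1$ | $(a,A,g,f_3,\tau)$ | $(-1,0,1,0,0)$ | $a=0$ |
| $13$ | $(a,A,b,B,\tau)$ | $(-1,0,0,0,1)$ | $a=b=0$ |
| $132$ | $(a,A+B,r,R,\tau)$ | $(-1,-3,0,3,1)$ | $a=r=0$ |

These are Tahara's charts $1_-$, $13_-$, $132_+$, up to constant linear changes. In the notation of [T, §4] they are

$$
(u_0,u_1,u_0+u_2,u_3,\textstyle\sum u_j),\quad (v_0,v_1,v_0+v_2,v_3,\sum v_j),\quad (w_0,w_1+w_3,w_3,-w_2,\sum w_j).
$$

Their images under the ten rotations and reflections, together with $f$ itself, are his 31 charts.

Take a copy of $\mathbb C^5_\alpha\times\mathbb C^5_x$ for each chart. Identify points of two copies wherever the birational coordinate change between them is locally biholomorphic. Call the result $\mathbb E$, and let $\mathbb E(\alpha)$ be its fibre over $\alpha$.

**Theorem.** *The following hold for every $\alpha$.*

**(a)** *Every $f\in S(\alpha)$ converges and has at most simple poles. Its residue vector is $0$ or one of the fifteen rotations of the three vectors $c$ above.*

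**(b)** *$\mathbb E$ and $\mathbb E(\alpha)$ are Hausdorff complex manifolds, with the 31 charts as an atlas. The vector field $D$ is polynomial in every chart, so it is holomorphic on all of $\mathbb E(\alpha)$.*

**(c)** *Evaluating $f$ along the trajectory through a point gives a bijection $\mathbb E(\alpha)\to S(\alpha)$. The holomorphic solutions correspond to the chart $f$. The solutions with residue vector $c$ correspond to the subspace $Z$ in the table, and likewise for the rotated and reflected charts. Thus $\mathbb E(\alpha)$ is the disjoint union of one $\mathbb C^5$, five copies of $\mathbb C^4$ and ten copies of $\mathbb C^3$.*

**(d)** *Every Bäcklund transformation $\sigma$ extends to a biholomorphism $\mathbb E(\alpha)\to\mathbb E(\sigma\alpha)$ preserving $D$.*

This comprises the propositions of [T, §§3–4], and the decomposition and both theorems of [T, §5].

## 2. Earlier work, and what is new

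Tahara's proof is the only proof of the whole theorem that I know. It solves the Laurent recursions through their resonances and computes the three transformed systems. It then expands their solutions and matches the two sets of series, using terms up to $t^6$. Part (d) is checked by calculation in the charts. Matsuda [M] follows Tahara's local analysis.

Several ingredients are known in other forms.

- System (1) is the periodic dressing chain of Veselov and Shabat [VS]. Veselov [V] states that its poles are simple, and studies the residues by the two-valued recursion used in Lemma 3.
- General results on quasi-homogeneous systems give convergence once the poles are known to be simple; see Chiba [C, Prop. 2.6]. The first half of Lemma 4 is a version of [C, Prop. 2.7] that allows negative weights.
- Noumi, Takano and Yamada [NTY] showed that the spaces of the classical Painlevé systems are covered by Bäcklund images of the original chart. That idea underlies Lemma 1. Sasano and Yamada [SY] discuss symmetry and holomorphy for higher-order systems.
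- Completing a phase space by its Laurent solutions, with the flow supplying local coordinates, is the viewpoint of Adler and van Moerbeke [AM] and of Ercolani and Siggia [ES].

What is new here is the proof, in which three arguments replace Tahara's calculations.

1. All the new charts arise by repeating one substitution. This substitution preserves polynomiality because the new coordinate ring is an intersection of two $D$-stable rings (§3).
2. By homogeneity, a whole family of Laurent solutions is identified by evaluating the coordinates at the single point $(\alpha,f)=(0,c)$. This gives existence, convergence and the free parameters together (§5).
3. The value of a solution at a small time $\delta\ne0$ is a local coordinate on $\mathbb E$. This gives (d) without calculation. It also gives the Hausdorff property, which [T] does not discuss (§6).

We quote only the symmetry stated in §1 and Cauchy's existence and uniqueness theorem, with holomorphic dependence on the data.

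## 3. The vector field in the charts

**Lemma 1.** *Let $(q,p,z)$, with $z=(z_1,z_2,z_3)$, be birational coordinates such that $\mathcal O=\mathbb C[\alpha,q,p,z]$ is $D$-stable. Suppose that $s_i$ fixes $p$ and $z$, and that $s_iq=q-\alpha_i/p$. Put*

$$
Q=1/q,\qquad P=q(\alpha_i-qp).
$$

*Then $\mathcal O'=\mathbb C[\alpha,Q,P,z]$ is $D$-stable. If moreover $Dp=\alpha_i\mu$ on $\{p=0\}$ for some $\mu\in\mathbb C[z]$, then $DQ=-\mu$ on $\{Q=0\}$.*

*Proof.* Write $\tilde q=s_iq$. The ring $s_i\mathcal O=\mathbb C[\alpha,\tilde q,p,z]$ is $D$-stable, because $s_i$ commutes with $D$. Put

$$
h=qp=\alpha_i-QP=\alpha_i+\tilde qp .
$$

Then $p=Qh$ and $P=-\tilde qh$, so

$$
\mathcal O'[1/Q]=\mathcal O[1/q],\qquad \mathcal O'[1/h]=(s_i\mathcal O)[1/h].
$$

Both rings are $D$-stable. Their intersection is $\mathcal O'$, since $Q$ and $h$ are coprime in that polynomial ring. This proves the first claim.

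For the second, apply $s_i$ to $Dp\equiv\alpha_i\mu \pmod{p\mathcal O}$. This gives $Dp\equiv-\alpha_i\mu$ modulo $p\,s_i\mathcal O\subset Q\,\mathcal O'[1/h]$. On the other hand, $Dp=D(Qh)\equiv\alpha_i\,DQ\pmod Q$. Hence $DQ=-\mu$ on $\{Q=0,\ \alpha_i\ne0\}$, and by continuity on all of $\{Q=0\}$. ∎

In the charts $1$, $13$, $132$, let $\Delta$ be the polynomial $a$, $ab$, $abr$ respectively. In the last chart, $b=a-r(\alpha_2-rR)$.

**Lemma 2.** *In each of the three charts:*

1. *$D$ is polynomial;*
2. *the change of coordinates to $(\alpha,f)$ is an open embedding on $\{\Delta\neq0\}$;*
3. *$\Delta$ does not vanish identically on any trajectory.*

*Proof.* Apply Lemma 1 three times, as in the following table. The first row starts from a linear change of $f$. Each later row starts from a linear change of the chart just obtained.

| $i$ | $q$ | $p$ | $z$ | $(Q,P)$ | $\mu$ |
|---|---|---|---|---|---|
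| $1$ | $f_0$ | $f_1$ | $g,\ f_3,\ \tau$ | $(a,A)$ | $1$ |
| $3$ | $g$ | $f_3$ | $a,\ A,\ \tau$ | $(b,B)$ | $1$ |
| $2$ | $B$ | $a-b=f_2ab$ | $a,\ A+B,\ \tau$ | $(r,R)$ | $a^2$ |

The hypotheses on $s_i$ are immediate in the first two rows. In the third, $s_2$ fixes $a,b,\tau$, and

$$
s_2A-A=\alpha_2f_0\Bigl(1+\frac{f_0}{f_2}\Bigr)=\frac{\alpha_2}{a-b},\qquad
s_2B-B=\alpha_2g\Bigl(1-\frac{g}{f_2}\Bigr)=-\frac{\alpha_2}{a-b}.
$$

To find $\mu$, evaluate $Dp$ on the dense part of $\{p=0\}$ where $f$ is regular. There $f_i=0$ and $Df_i=\alpha_i$, which gives $\mu=1$, $1$ and $ab=a^2$.

This proves the first statement. The second holds because each substitution is an isomorphism $\{Q\ne0\}\to\{q\neq0\}$.

For the third, it suffices to show that no trajectory stays in $\{Q=0\}$. Every trajectory then enters the preceding chart, and we conclude by induction. In the first two rows, $DQ=-1$ on $\{Q=0\}$. In the third, $Dr=-a^2$ on $\{r=0\}$, so $r\equiv0$ would force $a\equiv0$. But $Da=-1$ on $\{a=0\}$ in this chart too, by continuity from the part $br\ne0$, which lies in chart $1$. ∎

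So $\Delta\neq0$ for small $t\neq0$ along the trajectory through any point $m$ of a chart. Evaluating $f$ on this trajectory gives a meromorphic solution of (1), which we denote by $\iota(m)$. For fixed $\alpha$, the map $\iota$ is injective on each chart: $\iota(m)$ determines the trajectory for small $t\ne0$, and hence its limit $m$.

## 4. Poles and residues

**Lemma 3.** *Every $f\in S(\alpha)$ has at most simple poles, and its residue vector is one of the sixteen vectors listed in (a). For each of these vectors $c$, the function $c/t$ solves (1) with $\alpha=0$.*

*Proof.* Since $5$ is odd, we can write $f_j=y_j+y_{j+1}$ in a unique way. Then $G_j=y_{j+1}-y_j$, and (1) becomes

$$
(y_j+y_{j+1})'=y_{j+1}^2-y_j^2+\alpha_j.\tag{2}
$$

Suppose the largest pole order of the $y_j$ is $\ell\ge2$. The coefficient of $t^{-2\ell}$ in (2) shows that $y_j=\varepsilon_j\lambda t^{-\ell}+\cdots$ for all $j$, with $\lambda\ne0$ and $\varepsilon_j=\pm1$. Therefore

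$$
\varepsilon_{j+1}y_{j+1}-\varepsilon_jy_j=\frac{(y_j+y_{j+1})'-\alpha_j}{\varepsilon_{j+1}y_{j+1}+\varepsilon_jy_j}
=-\frac{\ell(\varepsilon_j+\varepsilon_{j+1})}{2t}+O(1).
$$

Summing over $j$ gives $\sum\varepsilon_j=0$, which is impossible for five signs. So the poles are at most simple.

By (2), the residues $\eta_j$ of the $y_j$ satisfy

$$
(\eta_j+\eta_{j+1})(\eta_{j+1}-\eta_j+1)=0.\tag{3}
$$

Thus each step round the cycle is $\eta\mapsto-\eta$ or $\eta\mapsto\eta-1$. If an even number of steps are of the first kind, the composite is a translation by an odd integer and has no fixed point. In the other 16 cases the composite is $\eta\mapsto\text{const}-\eta$, which has exactly one fixed point. So (3) has at most 16 solutions.

Each of the sixteen listed vectors satisfies $G_j(c)=-1$ whenever $c_j\neq0$. This says that $c/t$ solves (1) with $\alpha=0$. These vectors therefore account for all solutions of (3). ∎

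## 5. The solutions with a given residue vector

**Lemma 4.** *In each of the three charts, and for every $\alpha$, the set $\iota(Z)$ is exactly the set of formal solutions with residue vector $c$.*

*Proof.* Give $f_j$ weight $1$ and $\alpha_j$ weight $2$. Then $D$ raises weights by $1$, and each coordinate $x_k$ is homogeneous, of some weight $d_k$. Let $\xi$ be the value of $x$ at $(\alpha,f)=(0,c)$.

| chart | weights $d$ | $\xi$ |
|---|---|---|
| $1$ | $(-1,3,1,1,1)$ | $(-1,0,0,0,0)$ |
| $13$ | $(-1,3,-1,3,1)$ | $(-1,0,-1,0,0)$ |
| $132$ | $(-1,3,-3,5,1)$ | $(-1,0,-\tfrac13,0,0)$ |

For the last row, note that $a=b=-1$, $A=3$ and $B=-3$ at $(0,c)$.

In every row, no weight is zero, $Z$ is defined by the vanishing of the coordinates of negative weight, and

$$
\xi_k=0\quad\text{whenever } d_k>0.\tag{4}
$$

Also $\Delta(0,\xi)\ne0$, so the coordinate change is regular at $(0,c)$ and its inverse is regular at $(0,\xi)$. By homogeneity, $t^{d_k}x_k(\alpha,f)=x_k(t^2\alpha,tf)$. Hence, for formal Laurent series,

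$$
tf=c+O(t)\iff t^{d_k}x_k=\xi_k+O(t)\ \text{ for all }k.\tag{5}
$$

*Every formal solution with residue vector $c$ lies in $\iota(Z)$.* By (5), its coordinates $x_k(t)$ are well-defined Laurent series. They satisfy the polynomial system $x_k'=Dx_k$, and those of negative weight vanish at $t=0$. Suppose that some coordinate has a pole, and put

$$
\theta=\max_{d_k>0}\frac{-\operatorname{ord}x_k}{d_k}.
$$

By (4) and (5), $0<\theta<1$.

Every variable of weight $d$, whether a coordinate or a parameter $\alpha_j$, has order at least $-\theta d$. For $d>0$ this is clear. For $d<0$ the order is at least $-d>-\theta d$, by (5). The polynomial $Dx_k$ is homogeneous of weight $d_k+1$, so its order is at least $-\theta d_k-\theta$. But if $k$ attains the maximum, then $x_k'$ has order $-\theta d_k-1$. This is a contradiction.

So $x(t)$ is a formal power series solution with $x(0)\in Z$. Its coefficients are determined recursively by $x(0)$, so it is the Taylor series of the trajectory through $x(0)$. Thus $f=\iota(x(0))$.

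*Every solution in $\iota(Z)$ has residue vector $c$.* We check the right side of (5) for a trajectory starting in $Z$. For $d_k>0$ it follows from (4).

Let $d_k<0$. The coefficient of $t^\nu$ in $x_k(t)$ is the initial value of $D^\nu x_k/\nu!$, a homogeneous polynomial of weight $\nu+d_k$. On $Z$ only variables of positive weight survive. So this coefficient is $0$ for $\nu<-d_k$. For $\nu=-d_k$ it is a constant, independent of $\alpha$ and of the point of $Z$.

To find the constant, take $\alpha=0$ and $f=c/t$. Its coordinates are $\xi_kt^{-d_k}$, so by (4) it is the trajectory through the origin. The constant is therefore $\xi_k$, as required. ∎

## 6. Proof of the theorem

By symmetry, Lemmas 2 and 4 hold in all the rotated and reflected charts; a reflection also reverses $t$. They hold in the chart $f$ with $\Delta=1$, $c=0$ and $Z=\mathbb C^5$. By Lemmas 3 and 4, every formal solution is $\iota(m)$ for some point $m$ of some chart, and so converges. This proves **(a)**.

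From now on we regard $\alpha$ as part of the data of $\iota(m)$. Fix points $m$ and $n$ in charts $x$ and $y$. For every sufficiently small $\delta>0$, their trajectories exist for $|t|\le2\delta$ and have $\Delta\neq0$ at $t=\delta$. The same then holds for all $m'$ near $m$ and $n'$ near $n$. Define

$$
e_x(m')=(\alpha,f(\delta)),\qquad\text{where } f=\iota(m'),
$$

and define $e_y(n')$ in the same way. Each of these maps is the time-$\delta$ flow followed by the open embedding of Lemma 2, so it is locally biholomorphic.

The solutions $\iota(m')$ and $\iota(n')$ are meromorphic on the disc $|t|<2\delta$ and regular at $\delta$. Uniqueness at $t=\delta$ and the identity theorem give

$$
\iota(m')=\iota(n')\iff e_x(m')=e_y(n').\tag{6}
$$

**Parts (b) and (c).** If $m$ and $n$ are identified in $\mathbb E$, then $\iota(m)=\iota(n)$, since the coordinate change preserves $D$, $\alpha$ and $f$.

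Conversely, suppose $\iota(m)=\iota(n)$. By (6), $e_y^{-1}\circ e_x$ is a biholomorphism between neighbourhoods of $m$ and $n$ that preserves $\iota$. On the dense set where both polynomials $\Delta$ are nonzero, it preserves $(\alpha,f(0))$. It is therefore the birational coordinate change, and $m$ and $n$ are identified.

Thus two points are identified exactly when they define the same solution. It follows that each chart injects into $\mathbb E$, that the overlaps are open with biholomorphic transition maps, and that $\iota:\mathbb E(\alpha)\to S(\alpha)$ is bijective.

If $\iota(m)\ne\iota(n)$, then $e_x(m)\ne e_y(n)$. By (6), small neighbourhoods of $m$ and $n$ are then disjoint in $\mathbb E$. So $\mathbb E$ is Hausdorff. The remaining assertions of (b) and (c) are Lemmas 2 and 4.

**Part (d).** Each generator restricts to a birational map on every fibre, so it suffices to treat the generators. The rotation $\pi$ permutes the charts. If $\alpha_i=0$, then $s_i$ is the identity on the fibre.

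Let $\alpha_i\ne0$. By (1), no solution has $f_i\equiv0$. So the formula for $s_i$ defines a map $S(\alpha)\to S(s_i\alpha)$, and by (c) a map $\mathbb E(\alpha)\to\mathbb E(s_i\alpha)$.

Suppose this map sends $m$ to $n$. Choose $\delta$ as above so that also $f_i(\delta)\ne0$ for $f=\iota(m)$. Then $s_i$ is holomorphic near $e_x(m)$ and sends it to $e_y(n)$. By uniqueness at $t=\delta$ again, our map equals

$$
e_y^{-1}\circ s_i\circ e_x
$$

near $m$. It is therefore holomorphic, and so is its inverse, which is again given by $s_i$. It agrees with the birational map $s_i$ on the dense subset $\{f_i\ne0\}$ of the chart $f$. It preserves $D$ there, and hence everywhere. ∎

**Remark (action on the strata).** The table at the end of [T, §5] also follows. Let $\alpha_i\ne0$, and let $f$ have residue vector $c$. The transformation $s_i$ replaces $c_{i\pm1}$ by $c_{i\pm1}\pm\rho$, where $\rho$ is the residue of

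$$
\alpha_i/f_i=f_i'/f_i-G_i.
$$

The right side has at most a simple pole. So $\rho=1-G_i(c)$ if $f_i$ vanishes at $0$, and $\rho=0$ otherwise. Moreover, if $c_i=0$, then (1) gives $f_i(0)\,G_i(c)=0$.

Label the strata as in [T], by $\varnothing$ and the rotations of $1$, $13$, $132$, and take $i=2$. Then $s_2$ preserves the eight strata with $c_2\ne0$, and it exchanges the strata $13$ and $132$. It exchanges the parts $\{f_2(0)=0\}$ of the strata $\varnothing$, $0$, $4$ with the strata $2$, $02$, $24$ respectively, and it preserves the complementary parts.
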